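\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\s}{\mathbf s}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Exotic closed four-manifolds with the same genus function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed four-manifolds carrying infinitely many smooth
structures, all with the same minimal genus function. The manifolds have
first homology $\Z$, and their intersection form can be that of any
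elliptic surface $E(n)$, or that of $\#_3(S^2\times S^2)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a closed, connected, oriented, smooth four-manifold. For
$\alpha\in H_2(X;\Z)$, let $g_X(\alpha)$ be the least genus of a closed,
connected, oriented surface smoothly embedded in the class $\alpha$. The
\emph{genus function} $g_X$ often tells exotic smooth structures apart,
and one would like to know whether it always does. There are two natural
ways to compare genus functions.

\begin{defn}
The genus functions of $X$ and $X'$ are \textbf{equivalent} if some
isometry $f\colon H_2(X;\Z)\to H_2(X';\Z)$ of the intersection forms
satisfies $g_{X'}\circ f=g_X$. They are \textbf{topologically equivalent}
if such an $f$ is induced by an orientation preserving homeomorphism.
\end{defn}

The first notion was introduced by Stipsicz and Szab\'o \cite{SS} for
manifolds with $H_1=0$, and the second by Yasui \cite{Yasui}. The basic
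problem is the following one from \cite{SS}; compare also \cite{Lawson}.

\begin{quest}\label{q:main}
Must two closed, simply connected four-manifolds with equivalent genus
functions be diffeomorphic?
\end{quest}

Stipsicz and Szab\'o \cite[Theorem~1.4]{SS} computed the genus functions
of the homology $S^2\times S^2$'s of Fintushel, Park and Stern \cite{FPS}.
These manifolds are pairwise non-diffeomorphic, and their genus functions
are all equivalent. It was left open in \cite{SS} whether any two of them
are homeomorphic, and Baykur \cite{BaykurFake} has since shown that they
are aspherical. Among manifolds with boundary, Yasui \cite{Yasui} found
many infinite exotic families with topologically equivalent genus
functions, and he asked whether there are closed examples. Exotic
manifolds with $H_2=0$ would qualify for a trivial reason. In particular
an exotic four-sphere would answer Question~\ref{q:main} negatively. Such
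spheres have recently been announced; see \cite{AP} for an account and
for conditional consequences. We do not use these announcements.

We show that the phenomenon found in \cite{SS} occurs within a single
homeomorphism type, and for a reason unrelated to homotopy spheres.

\begin{thm}\label{thm:main}
Let $X$ be a closed, simply connected symplectic four-manifold containing
a symplectic torus $T$ of square zero with simply connected complement.
Then there are closed, oriented, smooth four-manifolds $W_n$ $(n\in\Z)$,
with $H_1(W_n;\Z)=\Z$ and with the intersection form of $X$, such that for
all $n\neq k$ the following hold.
\begin{enumerate}
\item There is an orientation preserving homeomorphism
$f\colon W_n\to W_k$ with
\[
g_{W_k}(f_*\alpha)=g_{W_n}(\alpha)\qquad
\text{for every }\alpha\in H_2(W_n;\Z).
\]
\item $W_n$ and $W_k$ are not diffeomorphic. Indeed, $W_n\#S$ and
$W_k\#S'$ are not diffeomorphic, with either orientation, for any homotopy
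four-spheres $S,S'$.
\end{enumerate}
\end{thm}

This answers Yasui's question. The theorem applies to $E(n)$ for every
$n\geq 1$, with $T$ a generic fiber. It also applies to Baykur's
symplectic manifolds homeomorphic to $\#_3(S^2\times S^2)$ and
$\#_3(\CP^2\#\overline{\CP}^2)$, see \cite{BaykurSmall}.

The proof gives more than (1). Call a compact four-manifold a
\emph{2-handlebody} if it is built from handles of index at most two. For
every smooth embedding $i$ of a 2-handlebody in $W_n$ there is a smooth
embedding $i'$ of it in $W_k$ with $i'_*=f_*i_*$ on $H_2$. Thus
configurations of immersed surfaces do not distinguish the $W_n$ either.

In the opposite direction, \cite[Theorem~1.5]{SS} provides infinite exotic
families which the genus function does distinguish. Both behaviors occur
on one closed topological manifold. (For manifolds with boundary this was
shown in \cite{Yasui}.)

\begin{thm}\label{thm:two}
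For $X$ as above there are pairwise homeomorphic and pairwise
non-diffeomorphic closed four-manifolds $W_{m,n}$ $(m\in\N,\ n\in\Z)$,
with first homology $\Z$ and the intersection form of $X$, such that the
genus functions of $W_{m,n}$ and $W_{m',n'}$ are topologically equivalent
if $m=m'$, and inequivalent if $m\neq m'$.
\end{thm}

\begin{rem}
These results do not settle Question~\ref{q:main}. Our manifolds have
$b_1=1$, whereas those of \cite[Theorem~1.4]{SS} have $H_1=0$, and our
method needs $b_1>0$. We also give no formula for the common genus
function: we move surfaces from one manifold to another without knowing
which ones are minimal. This is how we reach the classes of negative
square, for which sharp lower bounds are not available.
\end{rem}

The proof has two steps. We build a manifold $Z$ and an automorphism of
$\pi_1(Z)$ which is induced by a homeomorphism, although none of its
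nonzero powers is induced by a diffeomorphism. Then we modify $Z$ near a
graph, so that the result remembers a generating set of $\pi_1(Z)$ and has
the same genus function as $Z$. Moving the generating set by the
automorphism produces the $W_n$.

Several ideas are borrowed. Turning a non-smoothable map into an exotic
manifold by destroying symmetries is the strategy used by Akbulut and
Ruberman \cite{AR} for manifolds with boundary. The invariance of the
genus function is a variant of Yasui's result \cite{Yasui} on connected
sums with surgeries on 2-links. The use of finite covers to detect knot
surgeries goes back to Fintushel and Stern \cite{FScovers}.

\subsection{Tools used in the proofs}
We write $E_K$ for the exterior of a knot $K$, and $U$ for the unknot.
Let $T\subset M$ be a torus with trivial normal bundle, and identify its
tubular neighbourhood $\nu(T)$ with $S^1\times E_U$. \emph{Knot surgery}
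\cite{FSknots} replaces $\nu(T)$ by $S^1\times E_K$, matching the meridian
and longitude of $K$ with those of $U$. We denote the result by $M_K$. The
identification of the boundaries extends to a homology equivalence
$E_K\to E_U$. This gives a \emph{collapse map} $\kappa\colon M_K\to M$,
which is an isomorphism on homology and preserves the intersection form.
The same holds for a knot in an integral homology sphere.

For a closed, oriented $M$ with $b_2^+(M)>1$, put
\[
\SW_M=\sum_{\s}SW_M(\s)\,e^{PD(c_1(\s))}\in\Z[H_2(M;\Z)/\mathrm{Tors}],
\]
where we sum over the spin$^c$ structures with zero-dimensional moduli
space. Up to sign this is an invariant of the oriented smooth manifold,
and it is unchanged by connected sum with a homotopy sphere \cite{KMT}.

\begin{thm}\label{thm:SW}
Let $M$ be a closed, oriented, smooth four-manifold with $b_2^+(M)>1$.
\begin{enumerate}
\item[(a)] {\rm (Taubes, \cite{T94,T95})} If $M$ is symplectic, then the
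canonical class has coefficient $\pm1$ in $\SW_M$. In particular
$\SW_M\neq0$.
\item[(b)] {\rm (Knot surgery formula, \cite{FSknots,MT,T01})} If
$T\subset M$ is a torus of square zero whose class has infinite order, and
$K\subset S^3$ has symmetrized Alexander polynomial $\Delta_K$, then
$\kappa_*\SW_{M_K}=\pm\SW_M\cdot\Delta_K(e^{2[T]})$.
\item[(c)] {\rm (Adjunction inequality, \cite{KM})} If $\Sigma\subset M$
is a connected surface of genus $g\geq1$ with $[\Sigma]^2\geq0$, and
$SW_M(\s)\neq0$, then
$|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]^2\leq 2g-2$.
\end{enumerate}
\end{thm}

Part (b) makes no assumption on fundamental groups. In this generality it
is the product formula of \cite{T01} combined with the computation for
$S^1\times E_K$ in \cite{MT}. We will also use topological surgery theory
for the groups $1$ and $\Z$ \cite[Chapter~11]{FQ}, and the fact that
homotopic collections of disjoint embedded circles in a four-manifold are
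ambiently isotopic.

Section~\ref{sec:marking} describes the modification near a graph. In
Section~\ref{sec:Z} we construct $Z$ and study its symmetries. The two
theorems are proved in Section~\ref{sec:families}.

\section{Marking the fundamental group}
\label{sec:marking}

\subsection{The construction}
Fix $r\geq1$ and let $H=\natural_r(S^1\times D^3)$. Let $t_1,\dots,t_r$ be
free generators of $\pi_1(H)$, and put $t_0=1$. The fundamental group of
the interior connected sum of $H$ with three copies of $S^1\times S^3$ is
free on $t_1,\dots,t_r$ and three more generators $y,u,v$. Put
\[
w=\prod_{i=0}^r t_i\,y^{i+1}\,t_i^{-1}.
\]
Let $\gamma_0$ be the circle $S^1\times\{pt\}$ representing $y$. Choose
embedded circles $\gamma_1,\gamma_2$, disjoint from $\gamma_0$ and from
each other, which represent
\[
yuy^{-1}u^{-2}\qquad\text{and}\qquad wvw^{-1}v^{-2}.
\]
Let $V$ be the result of surgery on $\gamma_1$ and $\gamma_2$, with some
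fixed framings. Then $\partial V=\partial H$, and $\gamma_0$ is a circle
in $V$.

\begin{lem}\label{lem:undo}
Surgery on $\gamma_0\subset V$, with any framing, gives a manifold
diffeomorphic to $H$ relative to the boundary.
\end{lem}
\begin{proof}
Surgery on $S^1\times\{pt\}\subset S^1\times S^3$ gives $S^4$ for either
framing. The three surgeries commute, so we may perform the one on
$\gamma_0$ first. It removes the first $S^1\times S^3$ summand and kills
$y$ and $w$. The circles $\gamma_1,\gamma_2$ now represent
$u^{-1},v^{-1}$, so they are isotopic to the cores of the other two
summands. Surgery on them removes these summands as well.
\end{proof}

\begin{defn}
A \textbf{marking} of a closed, connected, oriented four-manifold $M$ is
an orientation preserving embedding $e\colon H\to M$ such that the
elements $g_i=e_*(t_i)$, $0\leq i\leq r$, are pairwise distinct and
generate $\pi_1(M)$. We set
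\[
M^\circ=M\setminus\Int e(H),\qquad M[e]=M^\circ\cup_e V.
\]
\end{defn}

The $g_i$ are defined up to simultaneous conjugation. Isotopic markings
give diffeomorphic manifolds $M[e]$.

\begin{prop}\label{prop:genus}
We have $H_1(M[e];\Z)=H_1(M;\Z)\oplus\Z\langle y\rangle$. There is a unique
isometry $\iota\colon H_2(M;\Z)\to H_2(M[e];\Z)$ which sends the class of
each cycle in $M^\circ$ to the class of the same cycle, and
\[
g_{M[e]}\circ\iota=g_M.
\]
Moreover, a 2-handlebody embedded in one of $M$, $M[e]$ can be embedded in
the other so that the induced maps on $H_2$ correspond under $\iota$.
\end{prop}
\begin{proof}
Let $\gamma$ be a circle in a closed oriented four-manifold $N$ on which
some integral cohomology class takes the value $1$. Let $N_0$ be its
exterior and $N'$ the result of surgery. Then $H_2(N,N_0)=0$ and
$H_3(N)\to H_3(N,N_0)=\Z$ is onto. Likewise $H_3(N',N_0)=0$ and
$H_2(N',N_0)=\Z\to H_1(N_0)$ is injective. Hence the inclusions give
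isomorphisms $H_2(N)\cong H_2(N_0)\cong H_2(N')$, and these preserve
intersection numbers.

The manifold $M[e]$ is obtained from the sum of $M$ with three copies of
$S^1\times S^3$ by surgery on $\gamma_1,\gamma_2$, whose homology classes
are $-u,-v$. This gives $H_1(M[e])$ and the isometry $\iota$. Since $H$
has a one-dimensional spine, every class in $H_2(M)$ is represented in
$M^\circ$, so $\iota$ is unique. By Lemma~\ref{lem:undo}, surgery on
$\gamma_0$ turns $M[e]$ back into $M$ without changing $M^\circ$. The
resulting isomorphism $H_2(M[e])\to H_2(M)$ is therefore $\iota^{-1}$.

By general position, a surface or 2-handlebody in $M$ can be isotoped into
$M^\circ$, and then it lies in $M[e]$. Conversely, a surface or
2-handlebody in $M[e]$ can be isotoped off $\nu(\gamma_0)$. Then it
survives the surgery on $\gamma_0$ and lies in $M$. Homology classes are
transformed by $\iota$ in the first case and by $\iota^{-1}$ in the
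second.
\end{proof}

\subsection{Recovering the marking}
Consider the following condition on a group:
\begin{equation}\label{eq:star}
\text{no nontrivial element is conjugate to its square.}
\end{equation}
Let $\Lambda=\pi_1(M)$ and $\Pi=\Lambda*\langle y\rangle$. Regard $w$ as
an element of $\Pi$ by substituting $g_i$ for $t_i$. Its exponent sum in
$y$ is $\binom{r+2}{2}>1$, so it has infinite order. Thus
\[
G=\pi_1(M[e])=\langle\Pi,u,v\mid yuy^{-1}=u^2,\ wvw^{-1}=v^2\rangle
=B_1*_{\langle y\rangle}\Pi*_{\langle w\rangle}B_2,
\]
where $B_1=\langle y,u\rangle$ and $B_2=\langle w,v\rangle$ are copies of
the Baumslag--Solitar group $BS(1,2)$. We view each $B_i$ as the group of
maps $z\mapsto2^az+b$ with $a\in\Z$ and $b\in\Z[\frac12]$. The element
$y$, respectively $w$, is the map $z\mapsto2z$.

\begin{lem}\label{lem:tree}
Suppose that $\Lambda$ satisfies \eqref{eq:star}. If $g,t\in G$ satisfy
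$g\neq1$ and $tgt^{-1}=g^2$, then $t$ is conjugate to $y$ or to $w$.
\end{lem}
\begin{proof}
In an action on a tree without inversions, an element conjugate to its
square has translation length zero, so it fixes a vertex. An element of
$\Pi$ conjugate to its square is therefore conjugate into a free factor.
Retracting onto that factor shows that it is trivial. So $\Pi$ satisfies
\eqref{eq:star}, and $g$ lies in the kernel of the retraction
$\rho\colon G\to\Pi$ which kills $u$ and $v$.

Now use the Bass--Serre tree of the above splitting of $G$. The map $\rho$
is injective on the conjugates of $\Pi$, and hence on edge stabilizers. So
a nontrivial element of $\ker\rho$ fixes at most one vertex, and the
stabilizer of that vertex is conjugate to $B_1$ or $B_2$. Let $x$ be the
vertex fixed by $g$. As $B_i$ is torsion free, $g^2\neq1$. Since $g^2$
fixes both $x$ and $tx$, we get $tx=x$. After conjugation, $g$ and $t$ lie
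in one $B_i$. There $g$ is a nontrivial translation, so $t$ has the form
$z\mapsto2z+b$. A translation conjugates this map to $z\mapsto2z$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $e,e'$ be markings of manifolds $M,M'$ whose fundamental groups
satisfy \eqref{eq:star}. If $M[e]$ and $M'[e']$ are diffeomorphic, then
there is a diffeomorphism $M\to M'$ which takes $(g_1,\dots,g_r)$ to
$(g'_1,\dots,g'_r)$ up to simultaneous conjugation. Neither diffeomorphism
is required to preserve orientation.
\end{prop}
\begin{proof}
Let $\Psi\colon M[e]\to M'[e']$ be a diffeomorphism. By
Lemma~\ref{lem:tree}, each of $\Psi_*y$ and $\Psi_*w$ is conjugate to $y'$
or to $w'$. In first homology $y$ has infinite order and
$w=\binom{r+2}{2}y$, and the same holds for $y',w'$. Hence $\Psi_*y$ is
conjugate to $y'$, and $\Psi_*w$ to $w'$. After an isotopy, $\Psi$ carries
$\gamma_0$ to $\gamma_0'$. Perform surgery on these circles with
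corresponding framings. By Lemma~\ref{lem:undo} we get a diffeomorphism
$M\to M'$. On fundamental groups it is the isomorphism $\psi$ which
$\Psi_*$ induces between $\Lambda=G/L$ and $\Lambda'=G'/L'$, where $L,L'$
are the normal closures of $y,y'$.

The elements $u=[y,u]$ and $v=[w,v]$ lie in $[L,L]$. So $L$ has the same
abelianization as the kernel of $\Pi\to\Lambda$, which is free on the
elements $gyg^{-1}$, $g\in\Lambda$. In other words, $L^{ab}$ is the free
$\Z[\Lambda]$-module generated by $[y]$. In this module
$[w]=\sum_i(i+1)g_i\cdot[y]$. The map $\Psi_*$ is $\psi$-semilinear, and
it sends $[y]$ to $a[y']$ and $[w]$ to $b[w']$ for some
$a,b\in\Lambda'$. Therefore
\[
\sum_{i=0}^r(i+1)\,\psi(g_i)\,a=\sum_{i=0}^r(i+1)\,b\,g_i'
\qquad\text{in }\Z[\Lambda'].
\]
On each side the group elements are distinct, and so are the coefficients.
Hence $\psi(g_i)a=bg'_i$ for all $i$. The case $i=0$ gives $a=b$, so
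$\psi(g_i)=ag_i'a^{-1}$.
\end{proof}

\section{A symmetry which cannot be smoothed}
\label{sec:Z}

From now on $(X,T)$ is as in Theorem~\ref{thm:main}, and
$C=X\setminus\Int\nu(T)$.

\subsection{The construction}
Let $B$ be the double of a convex hyperbolic quadrilateral with angles
$\pi/2,\pi/3,\pi/5,\pi/7$. It is an orbifold $\mathbb H^2/\Lambda$, where
\[
\Lambda=\langle x_1,x_2,x_3,x_4\mid
x_1^2=x_2^3=x_3^5=x_4^7=x_1x_2x_3x_4=1\rangle\subset PSL_2(\mathbb R).
\]
This group is perfect. It satisfies \eqref{eq:star}, because translation
lengths and oriented rotation angles are invariant under conjugation.
Three angles of the quadrilateral are acute and the fourth is right. So
the shortest segment between two opposite sides avoids the vertices and is
perpendicular to both sides. Doubling the two such segments gives simple
closed geodesics $c,d\subset B$ which miss the cone points and cross each
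other. We use the same letters for the corresponding conjugacy classes in
$\Lambda$.

Let $p\colon\Sigma(2,3,5,7)\to B$ be the Seifert fibration of the
Brieskorn homology sphere. Let $D\subset B$ be the complement of a small
open disk away from $c$, $d$ and the cone points. Then $E=p^{-1}(D)$ is
the exterior of a regular fiber. This knot is fibered. Indeed, the orbits
of the circle action are nonzero in $H_1(E)=\Z$, so an invariant closed
one-form representing a generator of $H^1(E;\Z)$ has no zeros.

Let
\[
Y=C\cup(S^1\times E)
\]
be the result of knot surgery on $T$ with this fibered knot. It is the
fiber sum of $X$ with a surface bundle over the torus along a section, so
it is symplectic \cite{Gompf,FSknots}. It has the homology and the
intersection form of $X$. Since $C$ is simply connected, $\pi_1(Y)$ is
obtained from $\pi_1(S^1\times E)$ by killing the boundary subgroup. Thus
$\pi_1(Y)=\Lambda$.

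The Dehn twist $\tau$ of $B$ along $d$ lifts to a fiber preserving
diffeomorphism of $E$ supported near $p^{-1}(d)$. Multiply it by the
identity of $S^1$ and extend it by the identity of $C$. We obtain an
orientation preserving diffeomorphism $\phi$ of $Y$. Let $\theta$ be the
automorphism of $\Lambda$ induced by $\phi$, or equivalently by $\tau$.

\begin{lem}\label{lem:trivial}
The map $\phi_*$ is the identity on $H_2(Y;\Z)$.
\end{lem}
\begin{proof}
Every class $\alpha$ has a representative which meets $S^1\times E$ in
Seifert surfaces lying in slices $\{s\}\times E$. Thus
$\phi_*\alpha-\alpha$ is a sum of classes carried by such slices, and
$H_2(E)=0$.
\end{proof}

Choose a circle $\tilde c\subset E$ which projects diffeomorphically to
$c$, and consider the torus $T'=S^1\times\tilde c\subset Y$. Write
$\nu(T')=\tilde c\times(S^1\times D^2)$ and identify $S^1\times D^2$ with
$E_U$, so that the meridian of $U$ is a circle
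$S^1\times\{pt\}\subset S^1\times E$. Let $J$ be the connected sum of two
trefoils. It is fibered, its Arf invariant is zero, and
$\Delta_J(t)=(t-1+t^{-1})^2$. We define
\[
Z=Y_J
\]
by knot surgery along $T'$.

To identify $Z$ topologically we follow the method of Kim and Ruberman
\cite{KR}.

\begin{lem}\label{lem:top}
Let $R$ be a compact, connected, oriented four-manifold whose fundamental
group is trivial or infinite cyclic. Let $R_K$ be obtained by knot surgery
along a torus $F\subset\Int R$. Suppose that $K$ has Arf invariant zero,
and that its meridian is null-homotopic in $R\setminus\Int\nu(F)$. Then
$\kappa\colon R_K\to R$ is homotopic, relative to the boundary, to a
homeomorphism.
\end{lem}
\begin{proof}
The meridian normally generates $\pi_1(E_K)$, so this group maps trivially
to $\pi_1(R_K)$. By van Kampen's theorem $\kappa$ is an isomorphism on
$\pi_1$. The coefficient system $\Z[\pi_1R]$ is trivial on $E_K$ and
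$E_U$. By the Mayer--Vietoris sequence, $\kappa$ is then an isomorphism on
homology with these coefficients. Hence it is a homotopy equivalence. It
is simple, since the Whitehead group vanishes.

For these fundamental groups the topological surgery sequence
\[
\mathcal N(R\times I,\partial)\longrightarrow L_5(\Z[\pi_1R])
\longrightarrow\mathcal S(R,\partial)\longrightarrow\mathcal N(R,\partial)
\]
is exact and the $s$-cobordism theorem holds \cite{FQ}. The first map is
onto. Indeed, $L_5(\Z)=0$, and the generator of $L_5(\Z[\Z])\cong\Z$ is
realized by summing $R\times I$, along a circle generating $\pi_1$, with
the product of $S^1$ and the closed $E_8$-manifold. So it suffices to show
that $\kappa$ has trivial normal invariant in
\[
\mathcal N(R,\partial)\cong H^4(R,\partial R;\Z)\oplus
H^2(R,\partial R;\Z/2).
\]
The first component is detected by the difference of the signatures, so it
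vanishes. As $\kappa$ is the identity outside $\nu(F)$, the second
component comes from $H^2(\nu(F),\partial\nu(F);\Z/2)=\Z/2$. It is given
by the Kervaire--Arf invariant of the preimage of a normal disk of $F$.
This preimage is a Seifert surface of $K$, with the spin structure induced
from $S^3$. The invariant is therefore $\mathrm{Arf}(K)=0$.
\end{proof}

\begin{prop}\label{prop:homeo}
There are a 2-handlebody $R\subset Y$ containing $\nu(T')$, and a
homeomorphism $h\colon Z\to Y$ which is homotopic to $\kappa$ and is the
identity on $Y\setminus R$.
\end{prop}
\begin{proof}
Join $\partial D$ to $c$ by an arc missing the cone points. A thin
neighbourhood of the union of $\partial D$, $c$ and the arc is a pair of
pants $A\subset D$. Put $R_0=C\cup(S^1\times p^{-1}(A))$. Then
\[
\pi_1(R_0)=\pi_1(A)/\langle\langle\partial D\rangle\rangle=\Z.
\]
The meridian of $J$ is a circle $S^1\times\{pt\}$. It can be moved to
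$\partial C$ within $R_0\setminus\Int\nu(T')$, so it is null-homotopic
there. Build $R_0$ from $\nu(T')$ by attaching handles, and let $R$ be the
union of $\nu(T')$, a collar, and the handles of index at most two. This
changes neither the fundamental group of $R_0$ nor that of
$R_0\setminus\Int\nu(T')$. Now apply Lemma~\ref{lem:top} to $R$.
\end{proof}

We identify $\pi_1(Z)$ with $\Lambda$ by $\kappa_*$. The homeomorphism
$h^{-1}\phi h$ of $Z$ then induces $\theta$.

\subsection{Finite covers}
For a normal subgroup $\Gamma\subset\Lambda$ of finite index, let
$Y_\Gamma$, $Z_\Gamma$ and $B_\Gamma=\mathbb H^2/\Gamma$ be the
corresponding covers. Write $\ord_\Gamma(g)$ for the order of $g$ in
$\Lambda/\Gamma$. By a \emph{lift} of a curve we mean a component of its
preimage. Call $\Gamma$ \emph{admissible} if it is torsion free and all
lifts of $c$ are nonzero in $H_1(B_\Gamma;\Z)$. A finite index normal
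subgroup of $\Lambda$ contained in an admissible one is again admissible.

\begin{lem}\label{lem:orders}
There is an integer $N\geq1$ with the following property. For every
nonzero multiple $n$ of $N$ there is a subgroup $\Gamma$ such that
$\Gamma$ and $\theta^n(\Gamma)$ are admissible and
$\ord_\Gamma(c)\neq\ord_{\theta^n(\Gamma)}(c)$.
\end{lem}
\begin{proof}
Choose elements of $\Lambda$ representing $c$ and $d$ whose axes cross.
Suitable large powers of them lie in a closed surface subgroup of finite
index and generate a Schottky group. The quotient of $\mathbb H^2$ by this
Schottky group is an open one-holed torus, in which the axes become simple
closed curves meeting once. By Scott's theorem \cite{Scott}, a compact
subset of a cover of a closed surface with finitely generated fundamental
group embeds in some finite intermediate cover. So in some closed surface
finitely covering $B$, a lift of $c$ and a lift of $d$ meet exactly once.

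Let $\Gamma_0$ be a characteristic subgroup of finite index in $\Lambda$
which is contained in the group of this surface. Let $c_i$ and $d_j$ be
the lifts of $c$ and $d$ to $B_{\Gamma_0}$. The full preimages of the two
curves just found have nonzero intersection number, so we may assume that
$c_1\cdot d_1\neq0$. The deck group permutes the $c_i$ transitively, hence
$\Gamma_0$ is admissible. Put $N=\ord_{\Gamma_0}(d)$ and
$q=\ord_{\Gamma_0}(c)$.

For $n=aN\neq0$, the map $\tau^{-n}$ lifts to the product of the $(-a)$-th
powers of the Dehn twists along the $d_j$. This product takes $c_1$ to a
lift $c_1'$ of $c'=\tau^{-n}(c)$, which covers $c'$ with degree $q$.
Moreover,
\[
c_1'\cdot c_1=\pm a\sum_j(c_1\cdot d_j)^2\neq0.
\]
Choose a prime $\ell$ which does not divide this number, and set
\[
\Gamma=\{g\in\Gamma_0\mid [g]\cdot c_i\equiv0\pmod\ell\ \text{ for all }i\}.
\]
This subgroup is normal in $\Lambda$, since the deck group permutes the
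$c_i$. Both $\Gamma$ and $\theta^n(\Gamma)$ lie in $\Gamma_0$, so they are
admissible. The curves $c_i$ are simple and disjoint, so
$\ord_\Gamma(c)=q$. On the other hand,
$\ord_{\theta^n(\Gamma)}(c)=\ord_\Gamma(c')=q\ell$.
\end{proof}

When $\SW_M\neq0$, let $\Omega(M)$ be the number of irreducible factors of
$\SW_M$, counted with multiplicity, in the unique factorization domain
$\Q[H_2(M;\Z)/\mathrm{Tors}]$.

\begin{lem}\label{lem:count}
If $\Gamma$ is admissible, then $Y_\Gamma$ and $Z_\Gamma$ have $b_2^+>1$
and nonzero $\SW$, and
\[
\Omega(Z_\Gamma)=\Omega(Y_\Gamma)+
\frac{2\,[\Lambda:\Gamma]}{\ord_\Gamma(c)}.
\]
\end{lem}
\begin{proof}
The part of $Y_\Gamma$ lying over $S^1\times E$ is $S^1\times E_\Gamma$,
where $E_\Gamma$ is a circle bundle over the complement of finitely many
disks in $B_\Gamma$. A simple closed curve $z$ in this complement gives
two tori of square zero. The first is $S^1\times\tilde z$, where
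$\tilde z$ is a section over $z$. The second is the vertical torus over
$z$ in $\{pt\}\times E_\Gamma$. If $z$ and $z'$ meet once, then the first
torus of $z$ meets the second torus of $z'$ once. Since $B_\Gamma$ has
genus at least two, we find two disjoint hyperbolic pairs. Thus
$b_2^+(Y_\Gamma)>1$. As $Y_\Gamma$ is symplectic, $\SW_{Y_\Gamma}\neq0$.

The preimage of $T'$ consists of tori $T_1,\dots,T_b$ of the first kind,
one for each lift of $c$. Here $b=[\Lambda:\Gamma]/\ord_\Gamma(c)$. Each
lift is a nonseparating simple closed curve, so each $T_i$ has a dual
torus. Hence $[T_i]$ is primitive modulo torsion. Since $\pi_1(E_J)$ maps
trivially to $\Lambda$, the manifold $Z_\Gamma$ is obtained from
$Y_\Gamma$ by knot surgery with $J$ along each $T_i$.
Theorem~\ref{thm:SW}(b) gives
\[
\SW_{Z_\Gamma}=\pm\SW_{Y_\Gamma}\cdot
\prod_{i=1}^b\bigl(e^{2[T_i]}-1+e^{-2[T_i]}\bigr)^2.
\]
The polynomial $t^4-t^2+1$ is irreducible and $[T_i]$ is primitive. So the
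product has exactly $2b$ irreducible factors.
\end{proof}

\begin{prop}\label{prop:nonsmooth}
Let $S,S'$ be homotopy four-spheres and let $n\neq0$. No diffeomorphism
$Z\#S\to Z\#S'$ induces the outer automorphism $\theta^n$ of $\Lambda$.
\end{prop}
\begin{proof}
Suppose that there is such a diffeomorphism. After adding further homotopy
sphere summands to both sides, we can compose it with itself. Passing to
the $2N$-th power, we may assume that it preserves orientation and that
$N$ divides $n$. Take $\Gamma$ from Lemma~\ref{lem:orders}, and put
$\Gamma'=\theta^n(\Gamma)$. The diffeomorphism lifts to one between the
sums of $Z_\Gamma$ and of $Z_{\Gamma'}$ with homotopy spheres. Hence
$\Omega(Z_\Gamma)=\Omega(Z_{\Gamma'})$. Similarly $\phi^n$ lifts to a
diffeomorphism $Y_\Gamma\to Y_{\Gamma'}$, so
$\Omega(Y_\Gamma)=\Omega(Y_{\Gamma'})$. The two subgroups have the same
index, so Lemma~\ref{lem:count} gives
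$\ord_\Gamma(c)=\ord_{\Gamma'}(c)$. This contradicts the choice of
$\Gamma$.
\end{proof}

\section{The exotic families}
\label{sec:families}

Take $r=4$. Choose a marking $e$ of $Y$ with image in the interior of
$S^1\times E$ and with $e_*(t_i)=x_i$ for $1\leq i\leq4$. The submanifold
$R$ of Proposition~\ref{prop:homeo} has a two-dimensional spine. So
$\phi^n\circ e$ is isotopic to an embedding $e_n$ with image in
$Y\setminus R$. We may regard $e_n$ as a marking of $Z$, with generators
$\theta^n(x_i)$. Define
\[
W_n=Z[e_n].
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:genus}, $H_1(W_n;\Z)=\Z$ and $W_n$ has the
intersection form of $Z$, which is that of $X$. Use the isometries $\iota$
to identify $H_2(W_n)$ with $H_2(Z)$, and $H_2(Y[e])$ with $H_2(Y)$. Then
$g_{W_n}=g_Z$ for every $n$.

The homeomorphism $h$ is the identity on $e_n(H)$, so it gives a
homeomorphism $Z[e_n]\to Y[e_n]$. An ambient isotopy followed by
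$\phi^{-n}$ gives a diffeomorphism $Y[e_n]\to Y[e]$. Let
$f_n\colon W_n\to Y[e]$ be the composition; it preserves orientation. By
evaluating on cycles disjoint from $e_n(H)$, we see that $f_n$ induces
$\phi_*^{-n}\kappa_*\colon H_2(Z)\to H_2(Y)$. By Lemma~\ref{lem:trivial}
this map is independent of $n$. So $f=f_k^{-1}f_n$ induces the identity of
$H_2(Z)$, which proves (1). The statement about 2-handlebodies in the
introduction follows in the same way from the last part of
Proposition~\ref{prop:genus}.

For (2), note that $W_n\#S=(Z\#S)[e_n]$ and $W_k\#S'=(Z\#S')[e_k]$.
Suppose that these are diffeomorphic. Since $\Lambda$ satisfies
\eqref{eq:star}, Proposition~\ref{prop:rigid} gives a diffeomorphism
$Z\#S\to Z\#S'$ which takes the generators $\theta^n(x_i)$ to the
$\theta^k(x_i)$, up to simultaneous conjugation. It induces the outer
automorphism $\theta^{k-n}$. By Proposition~\ref{prop:nonsmooth}, $k=n$.
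\end{proof}

To vary the genus function we perform one more knot surgery, this time
along a homologically essential torus, as in \cite[Section~3]{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $m\geq1$ let $K_m$ be the connected sum of $m$ copies of $J$. Let
$F\subset\Int C$ be a symplectic parallel copy of $T$, with the product
framing. Let $C_m$, $X_m$, $Y_m$ and $Z_m$ be the results of knot surgery
with $K_m$ along $F$ in $C$, $X$, $Y$ and $Z$. The meridian of $K_m$ can
be pushed into a smaller copy of $C$ which misses $\nu(F)$, and it is
null-homotopic there. By Lemma~\ref{lem:top}, $C_m$ is homeomorphic to $C$
relative to the boundary. Since $K_m$ is fibered, $(X_m,T)$ satisfies the
hypotheses of Theorem~\ref{thm:main}.

Applied to $(X_m,T)$, our construction produces $Y_m$, $Z_m$ and a family
$W_{m,n}$. For fixed $m$ these manifolds are pairwise non-diffeomorphic.
Their genus functions are topologically equivalent to each other, and
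equivalent to $g_{Z_m}$. Each $W_{m,n}$ is homeomorphic to $Y_m[e]$, and
hence to $Y[e]$, because $e(H)$ misses $C$.

It remains to compare different values of $m$. Let $\mu_m$ be the least
$g$ such that $H_2(Z_m;\Q)$ is spanned by integral classes $\alpha$ with
$\alpha^2>0$ and $g_{Z_m}(\alpha)\leq g$. This number is finite since
$b_2^+>0$, and it depends only on the equivalence class of the genus
function. We claim that $\mu_m\geq2m+1$.

The class $[F]$, represented in $Z_m$ by a parallel copy, has infinite
order. So a spanning set contains a class $\alpha$ with
$\alpha\cdot[F]\neq0$. Let $\Sigma$ be a connected surface of genus
$g\geq1$ representing such a class with $\alpha^2>0$; if we start with a
sphere, we add a trivial handle. Fix an admissible $\Gamma$ of index $a$,
and let $\widehat\Sigma$ be the preimage of $\Sigma$ in the corresponding
cover $\widehat Z_m$ of $Z_m$. This cover is obtained from $Z_\Gamma$ by
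knot surgery along the lifts $F_1,\dots,F_a$ of $F$. Therefore
\[
\SW_{\widehat Z_m}=\pm\SW_{Z_\Gamma}\cdot
\prod_{i=1}^a\bigl(e^{2[F_i]}-1+e^{-2[F_i]}\bigr)^{2m}\neq0.
\]

Define the width of a nonzero element of the group ring as the difference
between the largest and the smallest intersection number of
$[\widehat\Sigma]$ with a class in its support. Width is additive under
products. Since $[\widehat\Sigma]\cdot[F_i]=\alpha\cdot[F]\neq0$, the
width of $\SW_{\widehat Z_m}$ is at least $8ma$. On the other hand, each
component of $\widehat\Sigma$ has positive genus and positive square.
Summing the adjunction inequalities of the components shows that the width
is at most $2a(2g-2)$. Hence $g\geq2m+1$, which proves the claim.

We now pass to a subsequence along which $\mu_m$ is strictly increasing,
and renumber. Manifolds with different $m$ then have inequivalent genus
functions, and in particular they are not diffeomorphic.
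\end{proof}

\begin{rem}
The condition $b_1>0$ enters in Proposition~\ref{prop:genus}. Surgery on
$\gamma_0$ preserves $H_2$ only because $\gamma_0$ is nonzero in rational
homology. We do not know whether Theorem~\ref{thm:main} holds with simply
connected $W_n$.
\end{rem}

\end{document}
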